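\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{remark}
\newtheorem*{ex}{Example}
\newtheorem*{exs}{Examples}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\Prob}{\mathrm{Pr}\,}
\newcommand{\eqlaw}{\stackrel{\mathrm{law}}{=}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{A short proof of the representation theorem\\ for exchangeable random measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin proved a representation theorem for random probability measures on spaces of arrays whose laws are invariant under permutations of $\bbN$. His proof relies on the Aldous--Hoover--Kallenberg Representation Theorem, and on the Equivalence Theorem which describes the non-uniqueness of that representation.

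This note gives a short proof that uses neither of these, nor de Finetti's Theorem. One conditional independence lemma gives a representation of an exchangeable array relative to a second array, and the theorem follows by applying this twice. The argument is the same in every dimension, and also covers arrays indexed by all finite subsets of $\bbN$.
\end{abstract}

\section{Introduction}

By work of Hoover~\cite{Hoo79}, Aldous~\cite{Ald81,Ald85} and Kallenberg~\cite{Kal89,Kal05}, every exchangeable array can be generated from independent uniform random variables, one for each finite set of indices. Austin~\cite{Aus15} extended this to random measures on spaces of arrays, with applications to positive semi-definite matrices and to dilute spin glasses. The purpose of this note is to prove his theorem directly from basic facts about conditioning.

Let $\bbN=\{1,2,\ldots\}$ and $[i]=\{1,\ldots,i\}$, with $[0]=\emptyset$. The letters $a,c,e,h$ always denote finite sets. Given a sequence $A=(A_i)_{i\geq 0}$ of nonempty standard Borel spaces and a countable set $S$, the space of \textbf{arrays on $S$} is
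\[A(S):=\prod_{e\subseteq S}A_{|e|}.\]
We abbreviate $(x_a)_{a\subseteq e}$ to $x_{\subseteq e}$, and define $x_{\subsetneq e}$ and $x_{\not\supseteq e}$ similarly. A pair of arrays on $S$ is regarded as one array whose entries are pairs. An injection $\pi:S'\to S$ induces the map
\[T^\pi:A(S)\to A(S'),\qquad (T^\pi x)_e:=x_{\pi(e)}.\]
We write $\Prob E$ for the space of probability measures on $E$.

\begin{dfn}\label{dfn:exch}
Let $S$ be countably infinite. A random array $X$ on $S$ is \textbf{exchangeable} if $T^\pi X\eqlaw X$ for all finitely supported permutations $\pi$ of $S$. A random element $\bmu$ of $\Prob A(S)$ is an \textbf{exchangeable random measure} (\textbf{ERM}) if $T^\pi_\ast\bmu\eqlaw\bmu$ for all such $\pi$.
\end{dfn}

In both cases the equality then holds for every injection $\pi:S\to S$. Indeed, each law is determined by the laws of the restrictions (or marginals) to finite subsets of $S$, and on a finite set an injection agrees with a finitely supported permutation.

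\begin{exs}
If $X$ is an exchangeable array, then both its law and the Dirac mass $\delta_X$ are ERMs. More generally, $\sfP(X\in\cdot\,|\,Y)$ is an ERM for any exchangeable pair $(Y,X)$. \fin
\end{exs}

We use the terminology of~\cite{Aus15} for the representing functions. A Borel function of variables indexed by subsets of $[i]$ is \textbf{middle-symmetric} if it is unchanged when any permutation of $[i]$ is applied to all those indices. It may then be evaluated on variables indexed by subsets of any set $e$ of size $i$, because the choice of bijection $[i]\to e$ is immaterial. Middle-symmetric functions $f_i:\prod_{a\subseteq[i]}B_{|a|}\to A_i$, $i\geq0$, define a map
\[\widehat f:B(\bbN)\to A(\bbN),\qquad \widehat f(x)_e:=f_{|e|}(x_{\subseteq e}),\]
and such maps are said to be of \textbf{skew-product type}. Substituting one into another shows that they are closed under composition. Finally, a \textbf{uniform array} is an array on $\bbN$ with i.i.d.\ $\mathrm{U}[0,1)$ entries.

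\begin{thmA}[Austin]
For every ERM $\bmu$ on $A(\bbN)$ there are middle-symmetric Borel functions
\[f_i:\prod_{a\subseteq[i]}\big([0,1)\times[0,1)\big)\to A_i,\qquad i\geq0,\]
such that
\[\bmu\eqlaw\sfP\big(\widehat f(U,V)\in\cdot\,\big|\,U\big),\]
where $U$ and $V$ are independent uniform arrays.
\end{thmA}

Theorem A of~\cite{Aus15} concerns arrays indexed by sets of size at most $k$. It is the case in which $A_i$ is a single point for all $i>k$: the nontrivial entries of $\widehat f(U,V)$ then involve only those $U_e$ and $V_e$ with $|e|\leq k$.

The proof in~\cite{Aus15} begins by writing $\bmu$ as $\sfP(X\in\cdot\,|\,Y)$ for an exchangeable pair $(Y,X)$. It then applies the Representation Theorem~\cite[Theorem 7.22]{Kal05} twice, with a relatively independent coupling in between. The two representations need not be compatible. They are reconciled by the Equivalence Theorem~\cite[Theorem 7.28]{Kal05}, together with a further factorization result for measure-preserving skew products.

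We keep the first step, which is reproved in Section~\ref{sec:replica}, and replace all the others. The idea is to generate the entries of $X$ one at a time while conditioning on \emph{all} of $Y$. After a simple regrouping of both arrays, the conditional law of the entry at $e$ depends only on entries at subsets of $e$. This represents $X$ in terms of the regrouped $Y$ and fresh noise (Proposition~\ref{prop:rel}). The same proposition, with nothing to condition on, represents the regrouped $Y$. These two representations can simply be composed, so no question of uniqueness arises. Beyond elementary measure theory, we need only regular conditional distributions, the quantile transform and the Law of Large Numbers.

The individual devices are not new. Setting aside infinitely many indices, proving conditional independence over them, and then coding by uniform variables is the classical approach to exchangeable arrays: see~\cite{Ald85}, \cite[Chapter 7]{Kal05} and~\cite{Aus08}. Our sampling from symmetric kernels is a relative form of the `standard recipe' of~\cite{Aus08}, and the $L^2$ comparison in Lemma~\ref{lem:ci} is the argument of~\cite[Lemma 1.3]{Kal05}. Austin and Panchenko~\cite[Proposition 1]{AusPan14} proved a representation of tree-indexed arrays relative to an independent field. The contribution here is to notice that the classical argument runs relative to an arbitrary second array at no extra cost, and that in this form it gives Theorem A at once.

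\section{The replica trick}\label{sec:replica}

The following is the reduction from~\cite[Section 2]{Aus15}. We carry it out on $\bbZ$ in order to have spare indices.

\begin{prop}\label{prop:replica}
For every ERM $\bmu$ on $A(\bbN)$ there is an exchangeable pair $(Y,X)$ of arrays on $\bbZ$, with $X$ valued in $A(\bbZ)$, such that
\[\bmu\eqlaw\sfP\big(X|_\bbN\in\cdot\,\big|\,Y\big),\qquad\text{where } X|_\bbN:=(X_e)_{e\subseteq\bbN}.\]
\end{prop}

\begin{proof}
Fix a bijection $\beta:\bbZ\to\bbN$ and put $\bnu:=T^\beta_\ast\bmu$. This is an ERM on $A(\bbZ)$. Its marginal on $A(\bbN)$ has the law of $\bmu$, because $\beta|_\bbN$ is an injection of $\bbN$ into itself.

Given $\bnu$, let $X,X^1,X^2,\ldots$ be i.i.d.\ with law $\bnu$, and set $Y_c:=(X^n_c)_{n\geq1}$ for $c\subseteq\bbZ$. Applying $T^\pi$ to all these samples amounts to replacing $\bnu$ by $T^\pi_\ast\bnu$, so $(Y,X)$ is exchangeable. For each Borel set $C$, the Law of Large Numbers gives $\bnu(C)=\lim_N\frac1N\sum_{n\leq N}1_C(X^n)$ a.s., which is a function of $Y$. Since $\sfP(X\in C\,|\,\bnu,Y)=\bnu(C)$, it follows that $\sfP(X\in C\,|\,Y)=\bnu(C)$ a.s. Thus $\bnu$ is a regular conditional distribution of $X$ given $Y$. Now take marginals on $A(\bbN)$.
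\end{proof}

\section{Proof in all dimensions}

\subsection{Some preliminaries}

For any nonempty standard Borel space $E$ there is a Borel map
\[q:\Prob E\times[0,1)\to E\]
such that $q(\lambda,\cdot)$ sends Lebesgue measure to $\lambda$ for every $\lambda$~\cite[Lemma 3.22]{Kal02}. (Identify $E$ with a closed subset of $[0,1]$ and take $q(\lambda,v)=\inf\{t:\lambda[0,t]>v\}$.) We call $q$ a \textbf{sampler} for $E$.

Let $H:=\bbZ\setminus\bbN$. An array $X$ on $\bbZ$ can be \textbf{regrouped} into an array $X^+$ on $\bbN$ by setting
\[X^+_e:=(X_{e\cup h})_{h\subseteq H}\qquad\text{for } e\subseteq\bbN.\]
If $X$ takes values in $A(\bbZ)$, then $X^+_e$ takes values in the standard Borel space $A^+_{|e|}$, where $A_i^+:=\prod_{h\subseteq H}A_{i+|h|}$. Every entry of $X$ appears exactly once in $X^+$, and the coordinates with $h=\emptyset$ form $X|_\bbN$. If $(Y,X)$ is exchangeable then so is $(Y^+,X^+)$, since permutations of $\bbN$ extend by the identity on $H$.

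\begin{lem}\label{lem:ci}
If $(Y,X)$ is an exchangeable pair of arrays on $\bbZ$ and $e\subseteq\bbN$, then
\[\sfP\big(X^+_e\in\cdot\,\big|\,Y^+,\,X^+_{\not\supseteq e}\big)=\sfP\big(X^+_e\in\cdot\,\big|\,Y^+_{\subseteq e},\,X^+_{\subsetneq e}\big)\quad\text{a.s.}\]
\end{lem}

\begin{proof}
Let $\xi$ be a bounded Borel function of $(X_{e\cup h})_{h\subseteq H_0}$, where $H_0\subseteq H$ is finite. By a monotone class argument, it suffices to show that every such $\xi$ has the same conditional expectation under the two conditionings.

Since $H\setminus H_0$ is infinite, there is a bijection $\pi:\bbZ\to e\cup H$ that fixes $e\cup H_0$ pointwise. With $c$ ranging over finite subsets of $\bbZ$, put
\[W:=\big((Y_c)_c,\,(X_c)_{c\not\supseteq e}\big),\qquad W':=\big((Y_{\pi(c)})_c,\,(X_{\pi(c)})_{c\not\supseteq e}\big).\]
The family $W$ lists exactly the entries in $(Y^+,X^+_{\not\supseteq e})$. The sets $\pi(c)$ run over all finite subsets of $e\cup H$, and $\pi(c)\supseteq e$ if and only if $c\supseteq e$. Hence $W'$ lists exactly the entries in $(Y^+_{\subseteq e},X^+_{\subsetneq e})$. In particular, $\sigma(W')\subseteq\sigma(W)$.

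Applying $T^\pi$ to $(Y,X)$ preserves its law, leaves $\xi$ unchanged, and turns $W$ into $W'$. So $(\xi,W)\eqlaw(\xi,W')$, and therefore $\sfE(\xi\,|\,W)$ and $\sfE(\xi\,|\,W')$ have the same $L^2$ norm. The second is an orthogonal projection of the first, so they are equal a.s.
\end{proof}

\subsection{Representing one array relative to another}

\begin{prop}\label{prop:rel}
If $(Y,X)$ is an exchangeable pair of arrays on $\bbZ$, then there is a map $F$ of skew-product type such that
\[(Y^+,X^+)\eqlaw\big(Y^+,F(Y^+,V)\big),\]
where $V$ is a uniform array independent of $Y^+$.
\end{prop}

\begin{proof}
For each $i\geq0$, choose a Borel kernel $\kappa_i$ such that $\kappa_i(Y^+_{\subseteq[i]},X^+_{\subsetneq[i]})$ is the conditional law of $X^+_{[i]}$ given these arguments. A permutation of $[i]$ rearranges the arguments, fixes $X^+_{[i]}$, and preserves their joint law. So precomposing $\kappa_i$ with it gives another version of the same conditional law. Averaging over the $i!$ permutations, we may assume that $\kappa_i$ is middle-symmetric. By exchangeability and Lemma~\ref{lem:ci}, for every $e\subseteq\bbN$ we then have
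\begin{equation}\label{eq:kernel}
\sfP\big(X^+_e\in\cdot\,\big|\,Y^+,\,X^+_{\not\supseteq e}\big)=\kappa_{|e|}\big(Y^+_{\subseteq e},X^+_{\subsetneq e}\big)\quad\text{a.s.}
\end{equation}

Let $q_i$ be a sampler for $A_i^+$, and define an array $Z$ by recursion on $|e|$:
\begin{equation}\label{eq:rec}
Z_e:=q_{|e|}\big(\kappa_{|e|}(Y^+_{\subseteq e},Z_{\subsetneq e}),\,V_e\big).
\end{equation}
Since each $\kappa_i$ is middle-symmetric, induction on $|e|$ shows that this recursion expresses $Z_e$ as a middle-symmetric Borel function of $(Y^+_a,V_a)_{a\subseteq e}$, and that the function depends only on $|e|$. That is, $Z=F(Y^+,V)$ with $F$ of skew-product type.

To compare $Z$ with $X^+$, list the finite subsets of $\bbN$ as $e_1,e_2,\ldots$ in increasing order of $\sum_{j\in e}2^j$. The sets before $e_n$ include all its proper subsets and none of its supersets. So~\eqref{eq:kernel} and the tower property give
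\[\sfP\big(X^+_{e_n}\in\cdot\,\big|\,Y^+,X^+_{e_1},\ldots,X^+_{e_{n-1}}\big)=\kappa_{|e_n|}\big(Y^+_{\subseteq e_n},X^+_{\subsetneq e_n}\big).\]
By~\eqref{eq:rec}, the same equation holds with $Z$ in place of $X^+$, because $V_{e_n}$ is independent of $(Y^+,Z_{e_1},\ldots,Z_{e_{n-1}})$. Induction on $n$ now gives
\[(Y^+,X^+_{e_1},\ldots,X^+_{e_n})\eqlaw(Y^+,Z_{e_1},\ldots,Z_{e_n})\]
for every $n$, and hence $(Y^+,X^+)\eqlaw(Y^+,Z)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem A]
Let $(Y,X)$ be given by Proposition~\ref{prop:replica}. Apply Proposition~\ref{prop:rel} to this pair, and keep only the coordinate $h=\emptyset$ in each entry of the output. This gives a map $F$ of skew-product type such that
\[(Y^+,X|_\bbN)\eqlaw\big(Y^+,F(Y^+,V)\big).\]
Let $K(y)$ be the law of $F(y,V)$, a Borel function of $y$. Since $Y$ and $Y^+$ generate the same $\sigma$-algebra,
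\[\bmu\eqlaw\sfP\big(X|_\bbN\in\cdot\,\big|\,Y^+\big)=K(Y^+).\]

Now apply Proposition~\ref{prop:rel} to the pair consisting of a constant array and $Y$. This gives a map $G$ of skew-product type such that $Y^+\eqlaw G(U)$ for a uniform array $U$, which we take independent of $V$. Therefore
\[\bmu\eqlaw K(G(U))=\sfP\big(F(G(U),V)\in\cdot\,\big|\,U\big).\]
The map $\widehat f(u,v):=F(G(u),v)$ is a composition of maps of skew-product type, so it is of skew-product type, as required.
\end{proof}

\section{Relation to the classical representations}

Nothing in this section is needed for the proof above.

If $\bmu$ is deterministic, then Theorem A says that it is the law of $\widehat f(U,V)$. Coding each pair $(U_e,V_e)$ by one uniform variable gives the Representation Theorem for set-indexed arrays. So the theorem from which~\cite{Aus15} starts has been reproved along the way.

If only $A_1$ is nontrivial, let $\boldsymbol{\lambda}_n(t,\cdot)$ be the conditional law of $f_1((U_\emptyset,t),(U_{\{n\}},V_{\{n\}}))$ given $U$. Conditioning on $V_\emptyset=t$, as in~\cite{Aus15}, gives
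\[\bmu\eqlaw\int_0^1\bigotimes_{n\in\bbN}\boldsymbol{\lambda}_n(t,\cdot)\,\mathrm{d}t,\]
which is Theorem B of that paper.

Austin observes that this one-dimensional case can also be obtained by applying the Aldous--Hoover theorem for row-column exchangeable arrays to the replicas. In dimension $k$, the analogous route would quote a representation theorem for $(k+1)$-dimensional arrays in which the replica index is permuted separately from the others, such as that of Lee~\cite{Lee20}. This moves the work into the quoted theorem. Lee's proof also uses conditional independence and coding, within an induction on the dimension, and is considerably longer than the whole argument here.

Finally, the regrouping cannot be omitted from Proposition~\ref{prop:rel}.

\begin{ex}
Let $(\varepsilon_j)_j$ be i.i.d.\ uniform on $\{0,1\}$. Put $X_{\{j\}}=\varepsilon_j$ and $Y_{\{j,l\}}=\varepsilon_j\varepsilon_l$, and let all other entries be constant. Then $X_{\{1\}}=\max_{l\neq1}Y_{\{1,l\}}$ a.s., so it is determined by $Y$. But $Y_{\subseteq\{1\}}$ is constant, so any function of $Y_{\subseteq\{1\}}$ and fresh noise is independent of $Y$. After regrouping, the single entry $Y^+_{\{1\}}$ contains $(\varepsilon_1\varepsilon_l)_{l\in H}$, and this already determines $X_{\{1\}}$. \fin
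\end{ex}

\end{document}
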